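\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
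\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}

\title[Severi's condition depends on moduli]{Projective manifolds with trivial Chern classes: Severi's condition depends on moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Classification: 14C15, 14C25, 14K}

\begin{document}

\begin{abstract}
Severi asked whether a projective manifold whose Chern classes vanish in the Chow ring is an Abelian variety. Catanese found counterexamples among the hyperelliptic varieties, and asked for the classification of all of them.

We show that this classification cannot be given in topological terms, because Severi's condition is not invariant under deformation. We construct a family of hyperelliptic varieties $X_\tau$ over the upper half plane, with topologically trivial tangent bundle, whose Chern classes vanish in the Chow ring if and only if $\tau$ satisfies a quadratic equation with odd integer coefficients.

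More generally, the existence on an Abelian variety of a symmetric cycle of given codimension, with multiplicities of prescribed parity at the $2$-torsion points, is equivalent to Severi's condition for a suitable hyperelliptic variety. It follows that the condition is not governed by Hodge classes either.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction and background of the problem.}

In this article we show that the projective manifolds with trivial Chern classes do not form a union of deformation classes, and we determine exactly which members of certain families have this property.

Let us call a complex projective manifold $X$ {\bf Chern trivial} if $c_j(X)=0$ in the Chow group $\CH^j(X)$ for every $j\geq 1$. In 1951 Severi \cite{severi} asked whether such a manifold must be an Abelian variety. By Yau's theorem \cite{yau} it is in any case a quotient $T/G$ of an Abelian variety by a finite group acting freely. Catanese \cite{catanese} answered Severi's question by exhibiting a Chern trivial threefold $T/G$ which is not Abelian, and he showed that other quotients have nonzero Chern classes already in integral cohomology. He then raised the problem of classifying the Chern trivial manifolds, together with the parallel problems for the manifolds with zero integral Chern classes and for those with topologically trivial tangent bundle.

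It is natural to expect that the answer is a list of groups and representations. In each dimension the quotients $T/G$ fall into finitely many families. Their tangent bundles come from representations of $G$, so their Chern classes are torsion classes pulled back from the classifying space of $G$. Moreover, in dimension at most $3$ Chern triviality is indeed constant in families (Remark \ref{low}). Our first result shows that in general this expectation is wrong.

\begin{mainthm}\label{A}
There is a holomorphic family of hyperelliptic varieties $X_\tau$ of dimension $32$, parametrized by the upper half plane $\HH$, with the following properties.

(a) For every $\tau$ the tangent bundle of $X_\tau$ is topologically trivial, and all its Chern classes vanish in integral Deligne cohomology.

(b) $X_\tau$ is Chern trivial if and only if there are odd integers $a,b,c$ with
$$a\tau^2+b\tau+c=0 .$$

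(c) For all other $\tau$, the class $c_4(X_\tau)$ has order $2$ and is not algebraically equivalent to zero.
\end{mainthm}

Thus the Chern trivial members form a countable dense set of points of complex multiplication. The same phenomenon occurs in dimension $16$, and for varieties defined over number fields (Example \ref{overQ}).

The second result explains where the condition comes from, and shows how much is contained in the classification problem. A cycle on an Abelian variety $A$ is {\bf symmetric} if it is invariant, as a cycle, under $-1$. Given a subset $\Sigma$ of the group $A[2]$ of $2$-torsion points, consider the property
\begin{quote}
$P(i,\Sigma)$: there is a symmetric cycle of codimension $i$ on $A$ whose multiplicity at $p\in A[2]$ is odd exactly when $p\in\Sigma$.
\end{quote}

\begin{mainthm}\label{B}
Let $0<i<g$ and let $\Sigma\subset\FF_2^{2g}$ be any subset. To every complex Abelian variety $A$ of dimension $g$ with an isomorphism $A[2]\cong\FF_2^{2g}$ one can attach a hyperelliptic variety $X_{i,\Sigma}(A)$, varying algebraically with $A$, such that
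$$X_{i,\Sigma}(A)\ \text{is Chern trivial}\iff A\ \text{has the property}\ P(i,\Sigma).$$
\end{mainthm}

The parities of the multiplicities determine the cohomology class of a symmetric cycle modulo $2$. So the classification of Chern trivial manifolds includes a form of the integral Hodge problem for Abelian varieties, in every codimension. Using the counterexample to the integral Hodge conjecture of Engel, de Gaay Fortman and Schreieder \cite{egs}, we obtain:

\begin{maincor}\label{C}
For each $g\geq 4$ there is a holomorphic family of hyperelliptic varieties $X_\tau$ over the Siegel space $\HH_g$ such that every hyperelliptic curve of genus $g$ has a period matrix $\tau$ for which $X_\tau$ is Chern trivial, while $X_\tau$ is not Chern trivial for very general $\tau$.
\end{maincor}

Here the very general hyperelliptic point carries no more Hodge classes than the very general point of $\HH_g$ (Remark \ref{hodge}).

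Finally we give two complements, whose proofs are short.

\begin{mainthm}\label{D}
(a) Every nontrivial finite group is the holonomy group of a Chern trivial hyperelliptic variety with topologically trivial tangent bundle.

(b) There are Chern trivial hyperelliptic varieties whose tangent bundle is not topologically trivial.
\end{mainthm}

By Theorems \ref{A} and \ref{D}, the three classes of projective manifolds considered in \cite{catanese} are pairwise distinct, even among manifolds with trivial canonical bundle. We do not attempt to list the members of the two topological classes.

\medskip

Let us recall the closest earlier work on torsion cycles. Totaro \cite{totaro1} used Chern classes of representations of finite groups to find nonzero torsion cycles with zero Deligne class. His cycles are detected by complex cobordism, which is a deformation invariant. Schoen \cite{schoen} showed that specialization need not be injective on torsion cycles, and Soul\'e and Voisin \cite{sv} constructed torsion cycles which are proved to be nonzero only on the general member of a family. The device of multiplying a cycle which is nonzero modulo $n$ by an $n$-torsion class, and of detecting the product by a degeneration, is found in \cite{sv} and in the work of Schreieder \cite{schreieder} and Alexandrou \cite{alexandrou}. Degenerating an auxiliary elliptic curve to $\Gm$ is an idea of Gabber \cite{gabber}, which Diaz \cite{diaz} applied to Kummer varieties. We use both devices. What is new here is that the cycles are the Chern classes of the variety itself, that the variety is covered by an Abelian variety, and that the vanishing locus is computed exactly.

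The heart of the proof is Section \ref{towers}. There we show that certain towers of hyperelliptic surfaces degenerate to affine varieties which have, modulo $2$, the Chow ring of a tower of $\PP^1$-bundles. This converts the vanishing of a Chern class into a divisibility statement in the Chow ring of $A$ equivariant for $\pm1$, and that statement can be read off at the fixed points.

\section{Hyperelliptic varieties with prescribed tangent bundle}

\begin{defin}
A {\bf hyperelliptic variety} is a quotient $X=T/G$ of a complex Abelian variety by a finite group which acts freely, and not only by translations. Its {\bf holonomy group} is the quotient of $G$ by the subgroup of translations.
\end{defin}

It will be convenient to allow $G$ to contain translations. The tangent bundle $\Theta_X$ is the bundle associated with the representation of $G$ on the Lie algebra of $T$.

Varieties are quasi-projective over an algebraically closed field of characteristic $\neq2$, which is $\CC$ unless we say otherwise. We put $\Ch^*=\CH^*/2$, and we write $\equiv$ for equality in $\Ch^*$. We shall often use that
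\begin{equation}\label{kill}
w\equiv0\ \text{ and }\ 2y=0\quad\Longrightarrow\quad wy=0 .
\end{equation}

For a finite $2$-group $G$ acting on a smooth variety $Z$, let $\CH^*_G(Z)$ be the equivariant Chow ring \cite{totaro2,eg}. It satisfies homotopy invariance, the localization sequence, and the projective bundle and self-intersection formulas. If a normal subgroup $N$ acts freely, then $\CH^*_G(Z)=\CH^*_{G/N}(Z/N)$. For $G=\ZZ/2$ acting on a point the ring is $\ZZ[x]/(2x)$, where $x$ is the Chern class of the sign representation.

Suppose that $G$ is an elementary Abelian $2$-group. Its characters are written additively, $\chi:G\to\FF_2$. On any $G$-variety, $L_\chi$ is the trivial line bundle with the linearization $(-1)^\chi$, and $x_\chi=c_1(L_\chi)$. The same symbols are used on the quotient by a free action. We have $x_{\chi+\chi'}=x_\chi+x_{\chi'}$ and $2x_\chi=0$.

Let $H$ be a commutative group with a chosen element $\eps$ of order $2$. It will be an elliptic curve, or $\Gm$, or the circle $S^1$. Given two characters $\sigma,\chi$, we denote by $H(\sigma,\chi)$ the space $H$ with the action
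$$\gamma\cdot v=(-1)^{\sigma(\gamma)}v+\chi(\gamma)\eps,\qquad\gamma\in G .$$
For an elliptic curve $E$, the tangent bundle of $E(\sigma,\chi)$ is $L_\sigma$.

The next lemma lets us turn any virtual representation into a tangent bundle. The construction is a flat toral extension in the sense of Vasquez \cite{vasquez}.

\begin{lemma}\label{tangent}
Let $Z=T/G$ be a hyperelliptic variety, with $G$ an elementary Abelian $2$-group, and let $\xi$ be a virtual representation of $G$ of rank $0$. There are characters $\sigma_1,\dots,\sigma_N$, depending only on $\xi$ and on the representation of $G$ on the Lie algebra of $T$, such that for any elliptic curve $E$ the hyperelliptic variety
$$X=\big(T\times E(\sigma_1,0)\times\dots\times E(\sigma_N,0)\big)/G$$
satisfies $[\Theta_X]=\dim X+\pi^*\xi$ in $K_0(X)$. The projection $\pi:X\to Z$ has a section.
\end{lemma}

\begin{proof}
Let $n=\dim Z$ and $\eta_\chi=[L_\chi]-1\in K_0(Z)$. Then $\eta_\chi^2=-2\eta_\chi$, and $\eta_\chi^{n+1}=0$ because $\eta_\chi$ has rank $0$. Hence $2^n\eta_\chi=0$. So we can write $\xi-([\Theta_Z]-n)=\sum_\chi n_\chi\eta_\chi$ with all $n_\chi\geq0$. Let the list $\sigma_1,\dots,\sigma_N$ contain $n_\chi$ copies of each $\chi$. Then $\Theta_X=\pi^*(\Theta_Z\oplus\bigoplus_j L_{\sigma_j})$ has the required class. The origins of the elliptic curves give the section.
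\end{proof}

\begin{lemma}\label{twist}
On a smooth variety, let $W$ be a virtual bundle of rank $0$, let $L$ be a line bundle and $y=c_1(L)$. Let $M$ be a power of $2$ and $z\in\CH^M$. Assume
$$c(W)\equiv1+z,\qquad z^2\equiv0,\qquad 2y=0,\qquad y^{2M}=0 .$$
Then $c\big(W\otimes(L-1)\big)=1+zy^M$ in the integral Chow ring.
\end{lemma}

\begin{proof}
Since $W$ has rank $0$, we have $c(W\otimes L)=\sum_j c_j(W)(1+y)^{-j}$. Therefore
$$c\big(W\otimes(L-1)\big)=1+c(W)^{-1}\sum_{j\geq1}c_j(W)\big((1+y)^{-j}-1\big).$$
Each $(1+y)^{-j}-1$ is a multiple of $y$. By \eqref{kill} the right side depends only on $c(W)$ modulo $2$, so it equals $1+z\big((1+y)^{-M}-1\big)$. Finally $(1+y)^M=1+y^M$, and this element is its own inverse.
\end{proof}

\begin{remark}\label{low}
The Chern classes of $X=T/G$ are killed by $|G|$. In a smooth projective family the elements of Deligne cohomology killed by $|G|$ form a local system, so the vanishing of the Deligne Chern classes is a deformation invariant. The torsion of $\CH^j(X)$ injects into Deligne cohomology for $j=1$, for $j=2$ \cite{ms,ctss}, and for $j=\dim X$ \cite{roitman}. Hence nothing like Theorem \ref{A} can happen in dimension at most $3$. We shall not use this remark.
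\end{remark}

\section{Symmetric cycles on an Abelian variety}

In this section $A$ is an Abelian variety of dimension $g\geq1$ over an algebraically closed field of characteristic $\neq2$. We write $\CH^*_\pm(A)$ for the Chow ring equivariant under $\pm1$, and $x\in\CH^1_\pm(A)$ for the class of the sign representation.

The fixed points of $-1$ are the points of $A[2]$. For a class $w$ of degree $j$ we define a function
$$f_w:A[2]\to\FF_2,\qquad w|_p\equiv f_w(p)\,x^j .$$
It is additive in $w$, and $f_{ww'}=f_wf_{w'}$, $f_x=1$. For divisors it is, up to a constant, Mumford's function $e_*$ \cite[\S2]{mumford}.

\begin{lemma}\label{fixed}
(a) For $j\geq g$ the map $w\mapsto f_w$ is injective on $\Ch^j_\pm(A)$. For $j>g$ it is injective on $\CH^j_\pm(A)$.

(b) For $0<i<g$, the variety $A$ has the property $P(i,\Sigma)$ if and only if the characteristic function $\one_\Sigma$ equals $f_w$ for some $w\in\CH^i_\pm(A)$.

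(c) Over $\CC$, the class in $H^{2i}(A,\FF_2)$ of a symmetric cycle of codimension $i$ is determined by the parities of its multiplicities at the points of $A[2]$, by a rule which depends only on the real torus underlying $A$.
\end{lemma}

\begin{proof}
Let $U=(A\setminus A[2])/\pm1$, and consider the localization sequence
$$\bigoplus_{p\in A[2]}\CH^{j-g}_\pm(p)\to\CH^j_\pm(A)\to\CH^j(U)\to0 .$$

(a) We have $\CH^j(U)=0$ for $j>g$. The group $\CH^g(U)$ is divisible, because every point of $U$ lies on an irreducible closed curve which is not complete, and the Picard group of a smooth affine curve is divisible. So the classes $x^{j-g}[p]$ generate $\Ch^j_\pm(A)$ for $j\geq g$. For $j>g$ they generate $\CH^j_\pm(A)$ and are killed by $2$. By the self-intersection formula $[p]|_p=x^g$, so the function attached to $x^{j-g}[p]$ is $\one_{\{p\}}$. These functions are linearly independent.

(b) For $i<g$ the sequence gives $\CH^i_\pm(A)=\CH^i(U)$, so every class is the class $[D]$ of a symmetric cycle $D$ of codimension $i$. By specialization to the normal cone, $[D]|_p$ is the equivariant class of the tangent cone of $D$ in $T_pA$. This cone has codimension $i$ and degree $\mult_pD$. Its class for the scalar action of $\Gm$ is thus $(\mult_pD)\,t^i$, where $t$ is the class of the standard character. Restricting to $\pm1\subset\Gm$ we get
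\begin{equation}\label{mult}
f_{[D]}(p)=\mult_pD\bmod2 .
\end{equation}

(c) Multiplication by $2$ commutes with $-1$, so the classes of its double subcoverings lift to $H^1_\pm(A,\FF_2)$. These classes generate the ring $H^*(A,\FF_2)$. By the Leray--Hirsch theorem $H^*_\pm(A,\FF_2)$ is a free module over $H^*(\ZZ/2,\FF_2)$. By Borel's localization theorem it therefore injects into $H^*_\pm(A[2],\FF_2)$. So \eqref{mult} determines the equivariant cohomology class of $D$, and with it the ordinary class.
\end{proof}

Next we produce classes with prescribed function $f$ from representations. The group $G_A=\FF_2\times A[2]$ acts on $A$ by
$$(s,p)\cdot v=(-1)^sv+p .$$
Let $l$ be the character $(s,p)\mapsto s$. The subgroup $A[2]$ acts freely, with quotient map $2:A\to A$. This identifies $\CH^*_{G_A}(A)$ with $\CH^*_\pm(A)$, and $x_l$ with $x$.

If $2v=p\in A[2]$, the stabilizer of $v$ is generated by $(1,p)$. Hence for a character $\chi$ of $G_A$ we have $f_{x_\chi}(p)=\chi(1,p)$. In this way we {\bf identify the characters of $G_A$ with the affine functions $A[2]\to\FF_2$}.

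\begin{lemma}\label{W}
Let $\Sigma\subset A[2]$ and $M=2^{3g-1}$. There is a virtual representation $W$ of $G_A$ of rank $0$, depending only on $\Sigma$, such that $z=c_M(W)$ satisfies $f_z=\one_\Sigma$, and $c(W)\equiv1+z$ in $\Ch^*_\pm(A)$.
\end{lemma}

\begin{proof}
For $p\in\Sigma$ choose affine functions $\alpha_{p,1},\dots,\alpha_{p,2g}$ with product $\one_{\{p\}}$. Put
$$W_0=-\sum_{p\in\Sigma}\ \prod_{k=1}^{2g}\big(1-L_{\alpha_{p,k}}\big),\qquad W=2^gW_0 .$$
If $S$ is the sign representation of $\ZZ/2$, then $(1-S)^{2g}=2^{2g-1}(1-S)$. So the restriction of $W$ to $q\in A[2]$ is $\one_\Sigma(q)M(S-1)$, with total Chern class $1+\one_\Sigma(q)x^M$. This gives $f_z=\one_\Sigma$. By Lemma \ref{fixed}(a) it also gives $c_j(W)\equiv0$ for $j\geq g$, $j\neq M$. For $0<j<g$ we have $c_j(W)\equiv0$ because $c(W)\equiv\sum_k c_k(W_0)^{2^g}$.
\end{proof}

\section{Towers of hyperelliptic surfaces and their degenerations}\label{towers}

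Let $\Gamma_k=\FF_2^{2k}$, with coordinates $u_1,m_1,\dots,u_k,m_k$, and put $m_0=0$. For a group $H$ with an element $\eps$ of order $2$ we define
$$\widetilde K_k(H)=\prod_{j=1}^k\Big(H(0,u_j)\times H(m_{j-1}+u_j,\,m_j)\Big),\qquad K_k(H)=\widetilde K_k(H)/\Gamma_k .$$
The action is free: the first nonzero coordinate of $\gamma\neq0$ singles out a factor on which $\gamma$ is the translation by $\eps$. For an elliptic curve $E$, the variety $K_k(E)$ is an iterated bundle of hyperelliptic surfaces. The space $K_k(S^1)$ is an iterated bundle of Klein bottles, an instance of the real Bott manifolds of \cite{km}. We write $h_j=x_{m_j}$, so that $h_0=0$.

For an Abelian variety $A$ and $r\geq1$ we define
$$Y_r(A,H)=\Big(A\times H(0,l+m_{r-1})\times\widetilde K_{r-1}(H)\Big)\Big/\big(G_A\times\Gamma_{r-1}\big).$$
This action is free too. An element with a fixed point lies in $G_A$ because of the third factor, it lies in $A[2]$ because of the second, and it is zero because of the first. Classes in $\CH^*_\pm(A)$ pull back to $Y_r(A,H)$, and we keep their names.

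Finally, for $M\geq2$ we put
$$Z_{r,M}(A,H)=Y_r(A,H)\times K_M(H),$$
and we denote by $y$ the class $h_M$ of the second factor.

\begin{lemma}\label{relations}
Let $E$ be an elliptic curve.

(a) In the equivariant Chow ring of $E(\sigma,\chi)$ we have $x_\chi^2=x_\chi x_\sigma$. If $\sigma=0$, then $x_\chi\equiv0$.

(b) On $K_k(E)$ we have $h_k^{k+1}\equiv0$. In particular $y^{2M}=0$ on $Z_{r,M}(A,E)$.

(c) On $Y_r(A,E)$ we have $x^r\equiv0$.
\end{lemma}

\begin{proof}
(a) By pull-back it suffices to treat the group $\FF_2^2$ with coordinates $\sigma,\chi$. The ring is then $\CH^*_\pm(E/\langle\eps\rangle)$, and $x_\sigma=x$. For any class $w$ of degree $1$, the function attached to $w^2-wx$ is $f_w^2-f_w=0$. So $w^2=wx$ by Lemma \ref{fixed}(a). If $\sigma=0$, then $L_\chi$ is pulled back from a line bundle of degree $0$ on $E/\langle\eps\rangle$, and such a bundle is a square.

(b) By (a) we have $x_{u_j}\equiv0$ and $h_j^2\equiv h_jh_{j-1}$. Thus $h_k^{k+1}\equiv h_kh_{k-1}^k$, which is $\equiv0$ by induction. The second assertion follows from \eqref{kill}, as $2M\geq M+2$.

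(c) The factor $E(0,l+m_{r-1})$ gives $x\equiv h_{r-1}$. Now use (b).
\end{proof}

For $H=\Gm$ we can compute the whole Chow ring modulo $2$. The next two lemmas hold over any algebraically closed field of characteristic $\neq2$. The first says that each floor of the tower behaves like a $\PP^1$-bundle.

\begin{lemma}\label{klein}
Let the elementary Abelian $2$-group $G$ act on a smooth variety $B$, and let $\mu$ be a character of $G$. Let $u,m$ be the coordinates of $\FF_2^2$, and $h=x_m$. Then
$$\Ch^*_{G\times\FF_2^2}\big(B\times\Gm(0,u)\times\Gm(\mu+u,m)\big)=\Ch^*_G(B)[h]/(h^2+hx_\mu).$$
\end{lemma}

\begin{proof}
Let $v,w$ be the coordinates on the two copies of $\Gm$, and put
$$s=v^2,\qquad p=w+w^{-1},\qquad q=(w-w^{-1})/v .$$
Then $p^2-sq^2=4$. The function $s$ is invariant, $p$ has character $m$, and $q$ has character $m+\mu$.

The map $(v,w)\mapsto(s,[p:q])$ identifies $\Gm^2/\FF_2^2$ with the open set $\{p^2\neq sq^2\}$ of $\Gm\times\PP^1$. Indeed, a point of this set determines $(p,q)$ up to sign through $p^2-sq^2=4$, it determines $v$ up to sign, and then $w=(p+vq)/2$.

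So the ring to be computed is $\Ch^*_G(Q\setminus D)$, where
$$Q=\Gm\times\PP_B(\hol\oplus L_\mu),\qquad D=\{p^2=sq^2\},$$
and $G$ acts trivially on the factor $\Gm$. The pair $(p,q)$ embeds $L_m$ in $\hol\oplus L_\mu$, so $\hol(-1)$ restricts to $L_m$ on $Q\setminus D$. A factor $\Gm$ with trivial action does not change Chow rings. Hence, by the projective bundle formula, $\Ch^*_G(Q)$ is the ring on the right side of the statement.

It remains to see that the push-forward $\Ch^*_G(D)\to\Ch^{*+1}_G(Q)$ is zero. The function $p/q$ identifies $D$ with the complement of the zero section in the line bundle $L_\mu$ over $B$. Therefore every class on $D$ is pulled back from $B$, and its push-forward is a multiple of $[D]$. But $D$ is the divisor of an invariant section of $\hol(2)$, so $[D]\equiv0$.
\end{proof}

\begin{lemma}\label{detect}
Let $z\in\Ch^*_\pm(A)$. If $zy^M\equiv0$ on $Z_{r,M}(A,\Gm)$, then $z$ is divisible by $x^r$ in $\Ch^*_\pm(A)$.
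\end{lemma}

\begin{proof}
Let $R_k=\FF_2[h_1,\dots,h_k]/(h_j^2+h_jh_{j-1})_{1\leq j\leq k}$. The squarefree monomials form a basis of $R_k$, and
$$h_k^k=h_1\cdots h_k\neq0,\qquad h_k^{k+1}=0 .$$
By repeated use of Lemma \ref{klein}, the equivariant Chow ring modulo $2$ of $A\times\widetilde K_{r-1}(\Gm)\times\widetilde K_M(\Gm)$ is $\Ch^*_\pm(A)\otimes R_{r-1}\otimes R_M$. The remaining factor $\Gm(0,l+m_{r-1})$ is the complement of the zero section of $L_{l+m_{r-1}}$, so adding it divides the ring by the ideal $(x+h_{r-1})$. Thus
$$\Ch^*\big(Z_{r,M}(A,\Gm)\big)=\Big(\Ch^*_\pm(A)\otimes_{\FF_2[t]}R_{r-1}\Big)\otimes_{\FF_2}R_M ,$$
where $t$ acts as $x$ on the first factor and as $h_{r-1}$ on the second.

Since $y^M\neq0$ in $R_M$, the hypothesis says that $z\otimes1=0$ in the bracket. Now $R_{r-1}$ is a module over $\FF_2[t]/(t^r)$, in which $1$ generates a free submodule. The ring $\FF_2[t]/(t^r)$ is self-injective, so this submodule is a direct summand. Hence $\Ch^*_\pm(A)/(x^r)$ injects into the bracket.
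\end{proof}

To connect the two cases we use the Legendre curves
$$E_\la:\ s^2=t(t-1)(t-\la),\qquad\la\in\CC\setminus\{0,1\},$$
with $\eps$ the point $t=1$, $s=0$.

\begin{defin}\label{degenerates}
Let $A$ be a complex Abelian variety. We say that {\bf $(A,\la)$ degenerates to $A_0$} if there exist
\begin{itemize}
\item an algebraically closed field $k\subset\CC$ containing $\la$, and a model $A_k$ of $A$;
\item a complete discrete valuation ring $R$, with fraction field $F$ and algebraically closed residue field of characteristic $\neq2$;
\item an embedding $k\subset\overline F$,
\end{itemize}
such that $\la$ lies in the maximal ideal of $R$, and $A_{\overline F}$ comes from a projective Abelian scheme $\mathcal A$ over $R$ with special fibre $A_0$. The group scheme $\mathcal A[2]$ is constant, and we use it to identify $A[2]$ with $A_0[2]$.
\end{defin}

The main example is the following. Suppose that $A$ has a model $A_0$ over an algebraically closed field $k_0\subset\CC$, and that $\la$ is transcendental over $k_0$. Taking $k=\overline{k_0(\la)}$ and $R=k_0[[\la]]$, we see that $(A,\la)$ degenerates to $A_0$.

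\begin{theorem}\label{core}
Let $A$ be a complex Abelian variety of dimension $g$, let $0<i<g\leq M$ and $r=M-i$. Let $z$ be a homogeneous integral polynomial of degree $M$ in the classes $x_\chi$, for $\chi$ a character of $G_A$, such that $f_z=\one_\Sigma$. Consider
$$\zeta=zy^M\in\CH^{2M}\big(Z_{r,M}(A,E_\la)\big).$$
\begin{itemize}
\item[(1)] If $A$ has the property $P(i,\Sigma)$, then $\zeta=0$.
\item[(2)] If $\zeta\equiv0$ and $(A,\la)$ degenerates to $A_0$, then $A_0$ has the property $P(i,\Sigma)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $M\geq g$, Lemma \ref{fixed}(a) shows that a class $w$ of degree $i$ satisfies $z\equiv x^rw$ if and only if $f_w=\one_\Sigma$. By Lemma \ref{fixed}(b),
\begin{equation}\label{divisible}
P(i,\Sigma)\iff z\ \text{is divisible by}\ x^r\ \text{in}\ \Ch^*_\pm(A).
\end{equation}
The same holds for $A_0$, because $f_z$ depends only on the polynomial.

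(1) By \eqref{divisible} and Lemma \ref{relations}(c), we have $z\equiv0$ on $Y_r(A,E_\la)$. So $\zeta=0$ by \eqref{kill}.

(2) We use the notation of Definition \ref{degenerates}. The relation $\zeta\equiv0$ holds already over $k$: spread it out over a smooth $k$-variety and restrict to a $k$-point. So it holds over $\overline F$, and hence over a finite extension of $F$. Replacing $R$ by its integral closure in this extension, we may assume that $\zeta\equiv0$ over $F$.

Let $\mathcal H$ be the smooth locus of the projective cubic $s^2=t(t-1)(t-\la)$ over $R$. It is a smooth commutative group scheme with generic fibre $E_\la$. The special fibre of the cubic has a node at $s=t=0$, so the special fibre of $\mathcal H$ is $\Gm$. The point $\eps$ is a section of $\mathcal H$ of order $2$ which specializes to $-1$.

Our construction applies to $\mathcal A$ and $\mathcal H$. As the group acts freely, it gives a smooth quasi-projective $R$-scheme $\mathcal Z$, with generic fibre $Z_{r,M}(\mathcal A_F,E_\la)$ and special fibre $Z_{r,M}(A_0,\Gm)$. All the line bundles $L_\chi$ are defined on $\mathcal Z$.

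Consider the specialization homomorphism
$$\CH^*\big(Z_{r,M}(\mathcal A_F,E_\la)\big)\to\CH^*\big(Z_{r,M}(A_0,\Gm)\big)$$
of \cite[\S20.3]{fulton}. It is defined by extending a class to $\mathcal Z$ and restricting to the special fibre, and it does not require $\mathcal Z$ to be proper. It sends a polynomial in the $x_\chi$ to the same polynomial. Hence $zy^M\equiv0$ on $Z_{r,M}(A_0,\Gm)$. We conclude by Lemma \ref{detect} and \eqref{divisible}.
\end{proof}

\section{Chern classes which detect complex multiplication}

Let $C$ be an elliptic curve and $\omega$ an automorphism of order $3$ of the group $C[2]$. In this section
$$A=C\times C,\qquad\Sigma=\{(e,\omega e)\mid e\in C[2]\}\subset A[2].$$

\begin{lemma}\label{cm}
Over an algebraically closed field of characteristic $\neq2$, the surface $A$ has the property $P(1,\Sigma)$ if and only if $\omega$ is induced by an endomorphism of $C$.
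\end{lemma}

\begin{proof}
Let $\delta:C[2]\to\FF_2$ be the characteristic function of $0$. The graph $\Delta_\phi$ of $\phi\in\End(C)$ is a smooth symmetric curve, and its function is $(e,e')\mapsto\delta(e'+\phi e)$. This proves one implication.

Conversely, let $D$ be a symmetric divisor with $f_{[D]}=\one_\Sigma$. Modulo pull-backs from the two factors, $\Pic(A)$ is isomorphic to $\End(C)$. So $\hol(D-\Delta_\phi)\cong N_1\boxtimes N_2$ for some $\phi$ and some line bundles $N_1,N_2$ on $C$. The left side is linearized for $\pm1$, and restriction to the two axes gives linearizations of $N_1$ and $N_2$. Two linearizations of a line bundle on $A$ differ at most by the sign character. Hence there are functions $f_1,f_2$ on $C[2]$ with
$$\delta(e'+\omega e)=\delta(e'+\phi e)+f_1(e)+f_2(e').$$
Add up this identity at the four points $(e,e')$, $(e,0)$, $(0,e')$, $(0,0)$. The terms $f_1,f_2$ cancel. Moreover $\delta(v+w)+\delta(v)+\delta(w)+\delta(0)$ is the nondegenerate alternating form $\langle v,w\rangle$ on $C[2]$. We get $\langle\omega e,e'\rangle=\langle\phi e,e'\rangle$ for all $e,e'$, so $\phi$ induces $\omega$.
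\end{proof}

Since $\Sigma$ is a subspace of codimension $2$, we have $\one_\Sigma=\alpha\beta$ for two affine functions $\alpha,\beta$, which we view as characters of $G_A$. We shall apply Theorem \ref{core} with
$$g=M=2,\qquad i=r=1,\qquad z=x_\alpha x_\beta .$$
Write $E=E_\la$. The threefold $Y=Y_1(A,E)$ is the quotient of $C\times C\times E$ by $(v_1,v_2,v_3)\mapsto(-v_1,-v_2,v_3+\eps)$. It is one of Catanese's counterexamples to Severi's question.

The sevenfold $Z_{1,2}(A,E)=Y\times K_2(E)$ is a quotient $T/G$ with $G=G_A\times\Gamma_2$. Its tangent bundle is $\hol^{\oplus3}\oplus L_l^{\oplus2}\oplus L_{u_1}\oplus L_{m_1+u_2}$. We define
$$X(C,\la)=\Big(T\times E(u_1,0)\times E(m_1+u_2,0)\times\prod_{\chi}E(\chi,0)\Big)\Big/G ,$$
where $\chi$ runs over the seven nonzero elements of the span of $\alpha,\beta,m_2$. This is a hyperelliptic variety of dimension $16$, and its projection $\pi$ to $Z_{1,2}(A,E)$ has a section.

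\begin{proposition}\label{sixteen}
The total Chern class of $X=X(C,\la)$ in the Chow ring is
$$c(X)=1+\pi^*\zeta,\qquad\zeta=x_\alpha x_\beta\,y^2 .$$
The tangent bundle of $X$ is topologically trivial, and $\zeta$ vanishes in Deligne cohomology.
\end{proposition}

\begin{proof}
Let $V=\hol\oplus L_\alpha\oplus L_\beta\oplus L_{\alpha+\beta}$, a bundle on $Y$, and let $L=L_{m_2}$. Then $\Theta_X$ is the pull-back of
\begin{equation}\label{theta}
\hol^{\oplus2}\oplus L_l^{\oplus2}\oplus L_{u_1}^{\oplus2}\oplus L_{m_1+u_2}^{\oplus2}\oplus V\oplus(V\otimes L).
\end{equation}

{\it The Chern classes.} We have $c(L_\chi^{\oplus2})=1+x_\chi^2$. By Lemma \ref{relations}(a) the classes $x_l,x_{u_1},x_{u_2}$ are $\equiv0$, so by \eqref{kill} their products with any $x_\chi$ vanish. Also $x_{m_1}^2=x_{m_1}x_{u_1}=0$. Hence the first four summands of \eqref{theta} have total Chern class $1$.

The class of the last two summands is $2V+4(L-1)+(V-4)(L-1)$. We have
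$$c(V)=1+(x_\alpha^2+x_\alpha x_\beta+x_\beta^2)+(x_\alpha^2x_\beta+x_\alpha x_\beta^2).$$
These classes are killed by $2$ and $\dim Y=3$, so $c(V)^2=1$. Next, $c(L)^4=1+y^4=1$ by Lemma \ref{relations}(b). Finally, Lemma \ref{fixed}(a) gives $x_\alpha^2\equiv x_\alpha x$ in $\Ch^2_\pm(A)$. So $x_\alpha^2\equiv0$ on $Y$, and likewise $x_\beta^2\equiv0$. Thus $c(V-4)\equiv1+x_\alpha x_\beta$, and Lemma \ref{twist} with $M=2$ gives the formula for $c(X)$.

{\it Topological triviality.} Choose a homomorphism of real tori $E\to S^1$ which is nontrivial on $\eps$. Choose also a homomorphism $A\to(S^1)^2$ which induces the linear parts of $\alpha$ and $\beta$ on the $2$-torsion points. These induce a continuous map from $Y$ to the real $3$-manifold
$$\big((S^1)^2\times S^1(0,l)\big)\big/\big(\FF_2\times(S^1)^2[2]\big),$$
and $L_l,L_\alpha,L_\beta$ are pulled back from line bundles of order at most $2$ on it. In the same way $L_{u_1}$ and $L_{m_1+u_2}$ come from the real $3$-manifold $K_1(S^1)\times(S^1/\langle\eps\rangle)$, and $L$ comes from the real $4$-manifold $K_2(S^1)$.

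On a real $3$-manifold a complex vector bundle with trivial determinant is trivial. So the first five summands of \eqref{theta} are topologically trivial, and the last one is topologically isomorphic to $L^{\oplus4}$. On a real $4$-manifold complex vector bundles of a given rank are classified by $c_1$ and $c_2$. For $L^{\oplus4}$ these are $4c_1(L)=0$ and $6c_1(L)^2=0$. So the last summand is trivial too.

{\it The Deligne class.} As $L_\alpha$ and $L_\beta$ come from a real $3$-manifold, $x_\alpha x_\beta$ is zero in $H^4(Y,\ZZ)$. Its Deligne class thus lies in the intermediate Jacobian of $Y$, which is a divisible group. Its product with the $2$-torsion class $y^2$ is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $C_\tau=\CC/(\ZZ+\tau\ZZ)$, and let $\omega$ permute the points $\frac12,\frac\tau2,\frac{1+\tau}2$ cyclically. Fix two algebraically independent numbers $\la_0,\la_1$, and put
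$$X_\tau=X(C_\tau,\la_0)\times X(C_\tau,\la_1).$$
Part (a) follows from Proposition \ref{sixteen}.

We determine when $\omega$ is induced by an endomorphism. The ring $\End(C_\tau)/2$ has at most four elements and embeds in $\End(C_\tau[2])$, where $\FF_2[\omega]$ is the only subfield with four elements. So the condition is $\End(C_\tau)/2\cong\FF_4$. This requires an equation $a\tau^2+b\tau+c=0$, which we may take with coprime integer coefficients. Then $\End(C_\tau)=\ZZ[a\tau]$ and
$$\End(C_\tau)/2\cong\FF_2[t]/(t^2+bt+ac).$$
This is a field exactly when $a,b,c$ are odd. Dividing an equation with odd coefficients by their common factor leaves them odd. So $\omega$ is induced by an endomorphism if and only if $\tau$ is as in (b).

For such $\tau$, both factors of $X_\tau$ are Chern trivial, by Lemma \ref{cm}, Theorem \ref{core}(1) and Proposition \ref{sixteen}.

Let now $\tau$ be any other point. The curve $C_\tau$ has a model over the algebraic closure $k_0$ of $\QQ(j(\tau))$. One of $\la_0,\la_1$, call it $\la$, is transcendental over $k_0$. By Lemma \ref{cm} and Theorem \ref{core}(2), the class $\zeta$ on $Z_{1,2}(C_\tau\times C_\tau,E_\la)$ is not divisible by $2$. This variety embeds in $X_\tau$ through the section of $\pi$, and $c_4(X_\tau)$ restricts to $\zeta$. So $c_4(X_\tau)$ is killed by $2$ but is not divisible by $2$. Since the algebraically trivial classes form a divisible group, (b) and (c) follow.
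\end{proof}

\begin{example}\label{overQ}
Transcendental parameters are not essential. Let $C$ be the curve $s^2=t^3-t$, and let $\la=5$. Both $C$ and $E_5$ have rational $2$-torsion, so $X(C,5)$ is defined over $\QQ$.

Taking for $R$ the ring of Witt vectors of $\overline\FF_5$, we see that $(C\times C,5)$ degenerates to $C_0\times C_0$, where $C_0$ is the reduction of $C$. The curve $C_0$ is ordinary, with $\End(C_0)=\ZZ[\sqrt{-1}]$, and this ring has no unit of order $3$ modulo $2$. By Lemma \ref{cm} and Theorem \ref{core}(2), $c_4(X(C,5))$ is not algebraically equivalent to zero.

On the other hand, if $C'$ has $j$-invariant $0$, then the deformation $X(C',5)$ of $X(C,5)$ is Chern trivial.
\end{example}

\section{Chern classes which detect symmetric cycles}

\begin{proof}[Proof of Theorem \ref{B}]
Let $M=2^{3g-1}$, $W$ and $z=c_M(W)$ be as in Lemma \ref{W}, and let $r=M-i$. On $Z=Z_{r,M}(A,E_\la)$ consider
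$$\xi=W\otimes(L-1),$$
where $L$ is the line bundle $L_{m_M}$ on the factor $K_M(E_\la)$.

We check the hypotheses of Lemma \ref{twist}. We have $c(W)\equiv1+z$. Since $f_z^2=f_z$, Lemma \ref{fixed}(a) gives $z^2\equiv zx^M$, and this is $\equiv0$ on $Z$ by Lemma \ref{relations}(c). Also $y^{2M}=0$ by Lemma \ref{relations}(b). Hence $c(\xi)=1+\zeta$, with $\zeta=zy^M$.

Lemma \ref{tangent} now gives a hyperelliptic variety $X'(A,\la)$ and a morphism $\pi:X'(A,\la)\to Z$ with a section, such that
$$c\big(X'(A,\la)\big)=1+\pi^*\zeta .$$
Let $d=g(g+1)/2$, fix algebraically independent numbers $\la_0,\dots,\la_d$, and put
$$X_{i,\Sigma}(A)=X'(A,\la_0)\times\dots\times X'(A,\la_d).$$
This is the quotient of the product of $A^{d+1}$ with some fixed elliptic curves by a fixed elementary Abelian $2$-group. The group acts by sign changes and by translations by $2$-torsion points, through formulas which do not depend on $A$. So the construction takes a family of Abelian varieties with level $2$ structure to a smooth family of hyperelliptic varieties.

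If $A$ has the property $P(i,\Sigma)$, all the factors are Chern trivial by Theorem \ref{core}(1), and so is their product.

Conversely, assume that the product is Chern trivial. Then so is each factor, hence $\zeta=0$ for each $\la_j$. The moduli spaces of polarized Abelian varieties of dimension $g$ have dimension $d$. So $A$ has a model $A_0$ over an algebraically closed field $k_0\subset\CC$ of transcendence degree at most $d$. Some $\la_j$ is transcendental over $k_0$, and $(A,\la_j)$ degenerates to $A_0$. By Theorem \ref{core}(2), $A_0$ has the property $P(i,\Sigma)$. Therefore $A$ has it too.
\end{proof}

For Corollary \ref{C} we need the following result \cite[Theorem 1.1]{egs}: {\it on a very general principally polarized Abelian variety $(A,\theta)$ of dimension $g\geq4$, the class of every algebraic $1$-cycle is an even multiple of the minimal class $\theta^{g-1}/(g-1)!$.}

\begin{proof}[Proof of Corollary \ref{C}]
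For $\tau\in\HH_g$ let $A_\tau=\CC^g/(\ZZ^g+\tau\ZZ^g)$. All the $A_\tau$ have the same underlying real torus $(\RR/\ZZ)^{2g}$, and in particular $A_\tau[2]=\FF_2^{2g}$.

Consider the curves $s^2=(t-t_1)\cdots(t-t_{2g+1})$, parametrized by the universal cover of the space of $2g+1$ distinct points of $\CC$. This connected family contains all hyperelliptic curves of genus $g$. Choose a locally constant symplectic basis of their homology, so that each curve has a period matrix $\tau$. The Abel--Jacobi map based at the point at infinity embeds the curve in $A_\tau$ as a smooth symmetric curve. It meets $A_\tau[2]$ in its $2g+2$ Weierstrass points. By continuity these form a subset $\Sigma\subset\FF_2^{2g}$ which is the same for all the curves.

Put $X_\tau=X_{g-1,\Sigma}(A_\tau)$. By Theorem \ref{B}, it is Chern trivial at the period matrices just described.

Suppose that $X_\tau$ is Chern trivial for some $\tau\in\HH_g$. Then $A_\tau$ carries a symmetric $1$-cycle with odd multiplicities exactly on $\Sigma$. By Lemma \ref{fixed}(c), its class modulo $2$ is that of a hyperelliptic curve in its Jacobian. By Poincar\'e's formula this is the minimal class, which is primitive and hence nonzero modulo $2$. The result quoted above excludes this for very general $\tau$.
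\end{proof}

\begin{remark}\label{hodge}
The monodromy of the family of hyperelliptic curves is Zariski dense in $\mathrm{Sp}_{2g}$ \cite{acampo}. So a cohomology class on a power of $X_\tau$ which is a Hodge class at a very general hyperelliptic period matrix is invariant under $\mathrm{Sp}_{2g}$, and is then a Hodge class for every $\tau\in\HH_g$. Thus the Chern trivial locus in Corollary \ref{C}, unlike the one in Theorem \ref{A}, is not a union of Hodge loci.
\end{remark}

\section{Holonomy groups and topologically trivial tangent bundles}

\begin{proof}[Proof of Theorem \ref{D}]
(a) By Auslander and Kuranishi \cite{ak}, a finite group $G$ has a faithful lattice $\Lambda$ and a free affine action on $\Lambda\otimes\RR/\ZZ$ with this linear part. Let $E\cong\RR/\ZZ\times\RR/\ZZ$ be an elliptic curve. Putting the translation parts in the first factor, we get a free holomorphic action of $G$ on $T=\Lambda\otimes E$. Let $n=\dim T$.

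Let $\rho\in K_0(T/G)$ be the class of the regular representation, and let $\eta=|G|-\rho$. From $\rho^2=|G|\rho$ we get $\eta^2=|G|\eta$. Since $\eta^{n+1}=0$, it follows that $|G|^n\eta=0$.

Choose a $G$-lattice $\Lambda'$ with $(\Lambda\oplus\Lambda')\otimes\QQ\cong\QQ[G]^N$, where $N$ is a multiple of $|G|^n$. The variety $X=(T\times(\Lambda'\otimes E))/G$ has holonomy group $G$. Its tangent bundle is the pull-back of a bundle of class $N\rho=N|G|$, so $[\Theta_X]=\dim X$ in $K_0(X)$. Hence $X$ is Chern trivial, and $\Theta_X$ is stably trivial as a topological bundle. A stably trivial complex bundle of rank $m$ on a complex of real dimension $2m$ is trivial, so $\Theta_X$ is topologically trivial.

(b) On the hyperelliptic surface $S=K_1(E)$ let $L=L_{m_1}$. Then $c_1(L)^2=0$ in the Chow ring, as we saw in the proof of Proposition \ref{sixteen}. Let $L_1,L_2,L_3$ be the three pull-backs of $L$ to $S^3$, with Chern classes $y_1,y_2,y_3$. Put
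$$W=(L_1-1)(L_2-1),\qquad\xi=W\otimes(L_3-1).$$
One finds $c(W)=1+y_1y_2$. So $c(\xi)=1+y_1y_2y_3^2=1$ by Lemma \ref{twist}. By Lemma \ref{tangent} it suffices to show that $\xi\neq0$ in topological $K$-theory.

A circle subgroup of $E$ through $\eps$ gives an embedding of the Klein bottle $B=K_1(S^1)$ in $S$. The cup product on $H^1(B,\FF_2)$ is nondegenerate, with $u_1^2=0$, and $m_1^2=m_1u_1$ by Wu's formula. So $m_1^2\neq0$, and this class is the reduction of $c_1(L)$. Hence $L-1$ generates $\widetilde K^0(B)\cong H^2(B,\ZZ)\cong\ZZ/2$.

By the K\"unneth theorem \cite{atiyah}, multiplication by $L_3-1$ embeds $K^0(B^2)/2$ in $K^0(B^3)$. So if $\xi$ vanished on $B^3$, we would have $W=2W'$ on $B^2$, and then $y_1y_2=c_1(W')^2$ in $H^4(B^2,\FF_2)$. But $H^2(B^2,\ZZ)$ is generated by $y_1$, $y_2$ and a product of two integral classes of degree $1$. All three have square zero, so $c_1(W')^2=0$ modulo $2$. This contradicts $y_1y_2\neq0$.
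\end{proof}

We end with two problems which our results leave open.

\begin{question}
(1) What is the smallest dimension in which Chern triviality fails to be a deformation invariant? By Remark \ref{low} and Example \ref{overQ} it lies between $4$ and $16$.

(2) For which holonomy groups is Chern triviality a deformation invariant? Is it one for cyclic groups, that is, for Bagnera--de Franchis varieties?
\end{question}

\end{document}
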